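\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ins}{ins}

\begin{document}

\title{Neighborly inscribed polytopes and Radon partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gonska and Padrol that
superexponentially many neighborly polytopes can be inscribed in every smooth
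strictly convex body. It covers their whole family and gives their exact lower
bound. Inscribability, neighborliness and the count all follow from one identity
between signs of determinants. No triangulations, Gale duality or rigidity
theorems are needed.
\end{abstract}
\maketitle

\section{Introduction}

Given a convex body $K$, a polytope is \emph{$K$-inscribable} if some polytope
of the same combinatorial type has all its vertices on $\partial K$. Gonska and
Padrol~\cite{GP} proved that two successive lexicographic liftings, the second
one positive, turn a $k$-neighborly polytope into a $(k+1)$-neighborly polytope
that is $K$-inscribable for every smooth strictly convex $K$. They deduced that,
in each even dimension $d$, at least $n^{\frac d2 n(1+o(1))}$ labeled neighborly
polytopes with $n$ vertices are $K$-inscribable.

Their proof has two parts. The first extends a technique of Gonska and
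Ziegler~\cite{GZ}. It introduces Delaunay triangulations relative to $K$,
identifies them with placing triangulations, and relates those to the faces of
liftings. The second part is the count, which is sketched in~\cite{GP} and proved
by Padrol in~\cite{Padrol}. It works with lexicographic extensions of the Gale
dual, and it needs Shemer's theorem~\cite{Shemer} that the faces of an
even-dimensional neighborly polytope determine its oriented matroid. A later
account of the construction appears in~\cite{PPS}, where the count is stated in a
slightly weaker form. See~\cite{PZ} for a survey of inscribability.

In this note we prove the same results, Theorems~\ref{thm:main}
and~\ref{thm:bound}, by treating the two liftings as a single operation, defined
by the sign identity~\eqref{eq:double}. To realize it on $\partial K$, we slide
the points one at a time towards a fixed boundary point. Cramer's rule then shows
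that each side of a Radon partition gains exactly one point, which is
neighborliness. The same computation shows that the order of the points leaves a
trace in the \emph{faces} of the polytope. We can therefore count orders inside
one arbitrary realization, and this is what makes rigidity unnecessary.

Several ideas are borrowed. The polytopes are those of~\cite{Padrol}, and our
realizations are the ones of~\cite{GP}, built directly on $\partial K$.
Proposition~\ref{prop:radon}(i) is a primal version of Padrol's double extension
theorem. The plan of reading the order backwards along inseparable pairs is also
from~\cite{Padrol}. Lemmas~\ref{lem:radon} and~\ref{lem:twins} are known, and we
include their short proofs, so that only linear algebra and the separation of
convex sets are assumed.

\section{Preliminaries}

A \emph{configuration} is a sequence $A=(a_1,\dots,a_n)$ of $n\ge d+1$ points
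of $\RR^d$ in general position, meaning that any $d+1$ of them are affinely
independent. We identify points with their labels. A \emph{face} of $A$ is the
set of labels of the points in a face of $\conv(A)$, and the collection of all
faces is the (labeled combinatorial) \emph{type} of $A$. We call $A$
\emph{$k$-neighborly} if all sets of at most $k$ labels are faces, and
\emph{neighborly} if this holds for $k=\lfloor d/2\rfloor$. Put
\[
\chi_A(i_1,\dots,i_{d+1})=\sign\det
\begin{pmatrix}1&\cdots&1\\ a_{i_1}&\cdots&a_{i_{d+1}}\end{pmatrix}.
\]
A $d$-tuple $F$ is a facet exactly when $\chi_A(F,i)$ is the same for all
$i\notin F$. Hence $\chi_A$ determines the type.

Any $d+2$ points $J=(i_1,\dots,i_{d+2})$ have a unique affine dependence up to
scaling. By Cramer's rule, its coefficients have the signs
\begin{equation}\label{eq:cramer}
(-1)^t\chi_A(J\setminus i_t),\qquad t=1,\dots,d+2.
\end{equation}
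The signs split $J$ into two nonempty sets, its \emph{Radon partition}. We call
each of these sets a \emph{Radon part} of $A$.

\begin{lemma}[cf.~\cite{Breen}]\label{lem:radon}
A proper subset $S$ of $A$ is a face if and only if it contains no Radon part.
Thus $A$ is $k$-neighborly if and only if all its Radon parts have more than $k$
elements.
\end{lemma}

\begin{proof}
By Farkas' lemma, $S$ fails to be a face exactly when some affine dependence is
nonnegative, and not identically zero, outside $S$. A proper face has at most $d$
points, so a Radon part inside it would give such a dependence. Conversely, if
$S$ is not a face, take a nonzero dependence of minimal support that is
nonnegative outside $S$. If it involved more than $d+2$ points, adding a multiple
of a dependence on $d+2$ of them would cancel a coefficient without reversing any
sign. So its negative coefficients give a Radon part inside $S$.
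\end{proof}

As in~\cite{GP}, an \emph{ssc-body} is a compact convex set with nonempty
interior that is smooth (each boundary point has only one supporting hyperplane)
and strictly convex (the boundary contains no segment).

\section{Double liftings}\label{sec:liftings}

For a configuration $A$ in $\RR^d$, the letter $I$ will denote a $(d+1)$-tuple of
distinct labels, and $I<j$ means that all of them are smaller than $j$.

\begin{definition}
A configuration $B=(b_1,\dots,b_{n+2})$ in $\RR^{d+2}$ is a \emph{double lifting}
of $A=(a_1,\dots,a_n)$, with signs $s_1,\dots,s_{n+1}\in\{\pm1\}$, if
\begin{equation}\label{eq:double}
\chi_B(I,j,l)=s_j\,\chi_A(I)\qquad\text{whenever } I<j<l\le n+2 .
\end{equation}
It is \emph{positive} if all $s_j=1$.
\end{definition}

The identity prescribes all of $\chi_B$, so the type of $B$ depends only on $A$
and the signs. (Product formulas of this kind are familiar from unions of
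oriented matroids~\cite{LW}.)

This definition includes the polytopes of~\cite{GP}. There, a
\emph{lexicographic lifting} of $C=(a_1,\dots,a_{n+2})$ is a configuration
$\wh C$ of points $(a_j,h_j)\in\RR^{d+1}$ in which the $j$th point lies above all
the hyperplanes spanned by earlier points ($s_j=1$) or below all of them
($s_j=-1$). In other words, $\chi_{\wh C}(I,j)=s_j\chi_C(I)$ for $I<j$. If $B$ is
in turn a lexicographic lifting of $\wh C$ with all signs positive, then
$\chi_B(I,j,l)=\chi_{\wh C}(I,j)$ for $I<j<l$. So $B$ is a double lifting of
$A=(a_1,\dots,a_n)$, and $A$ is $k$-neighborly if $C$ is.

\section{The construction}

We first realize double liftings on $\partial K$, and then compute their Radon
parts.

\begin{proposition}\label{prop:inscribed}
Let $K\subset\RR^{d+2}$ be an ssc-body and let $c\in\partial K$. For any choice
of signs, every configuration $A=(a_1,\dots,a_n)$ in $\RR^d$ has a double lifting
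$B\subset\partial K$ with these signs and with $b_{n+2}=c$.
\end{proposition}

\begin{proof}
Move $K$ so that $c=0$ and $K\subset\{x_1\ge0\}$. Put $b_{n+2}=0$ and pick any
$a_{n+1}\in\RR^d$. By smoothness, every ray from $0$ into $\{x_1>0\}$ meets the
interior of $K$. So for $j\le n+1$, each $h_j\in\RR$ determines a point
\[
b_j=t_j\,(1,a_j,h_j)\in\partial K,\qquad t_j>0 .
\]
As $|h_j|\to\infty$ we have $t_j\to0$, because $K$ is bounded. It follows that
$b_j\to0$, because $K$ is compact and, by strict convexity,
$K\cap\{x_1=0\}=\{0\}$.

Choose $h_1,\dots,h_{n+1}$ in this order, with $(-1)^ds_jh_j$ so large that
\begin{enumerate}[(a)]
\item $\chi_B(I,j,n+2)=s_j\chi_A(I)$ for all $I<j$, and
\item $\chi_B(I,i,j)=\chi_B(I,i,n+2)$ for all $I<i<j$.
\end{enumerate}
We can achieve (a) because its left side is $(-1)^d$ times the sign of the
determinant with columns $(1,a_i,h_i)$, $i\in(I,j)$. This determinant is an
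affine function of $h_j$ whose slope has sign $\chi_A(I)$. We can achieve (b)
because $b_j\to b_{n+2}$, and the right side is nonzero by (a) at step $i$.
Together, (a) and (b) give~\eqref{eq:double}.
\end{proof}

\begin{proposition}\label{prop:radon}
Let $B$ be a double lifting of $A$.
\begin{enumerate}[(i)]
\item Every Radon part of $B$ consists of a Radon part of $A$ and one more label.
\item If $B$ is positive, then the two largest labels in a Radon part of $B$ are
never consecutive integers.
\end{enumerate}
\end{proposition}

\begin{proof}
Take labels $i_1<\dots<i_{d+4}$ of $B$. The first $d+2$ of them are labels of
$A$; let $\mu_1,\dots,\mu_{d+2}$ be their signs~\eqref{eq:cramer} in $A$. Write
$s=s_{i_{d+2}}$ and $s'=s_{i_{d+3}}$. By~\eqref{eq:double}, the
signs~\eqref{eq:cramer} of the $d+4$ labels in $B$ are
\[
(s'\mu_1,\ \dots,\ s'\mu_{d+2},\ -s\mu_{d+2},\ s\mu_{d+2}).
\]
This proves (i). If $s=s'=1$, the last three signs alternate. Then $i_{d+3}$ lies
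strictly between the two largest labels of one part, and $i_{d+2}$ lies strictly
between those of the other.
\end{proof}

By Section~\ref{sec:liftings}, the next statement contains
\cite[Theorem~5.5]{GP}.

\begin{theorem}\label{thm:main}
If $B$ is a double lifting of a $k$-neighborly configuration in $\RR^d$, then
$\conv(B)$ is a $(k+1)$-neighborly $(d+2)$-polytope, and it is $K$-inscribable
for every ssc-body $K\subset\RR^{d+2}$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:radon} and Proposition~\ref{prop:radon}(i) give neighborliness.
Proposition~\ref{prop:inscribed} gives a double lifting on $\partial K$ with the
same signs as $B$, and hence with the same type.
\end{proof}

\begin{construction}\label{cons}
Let $\cF(n,2)$ consist of the $(n-1)!/2$ types of labeled convex $n$-gons. For
even $d\ge2$, let $\cF(n+2,d+2)$ consist of all the types obtained as follows.
\begin{enumerate}[1.]
\item Take a configuration whose type is in $\cF(n,d)$.
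\item Take a positive double lifting of it.
\item Permute the labels $1,\dots,n+1$.
\end{enumerate}
\end{construction}

Polygons can be inscribed in any planar ssc-body. So, by Theorem~\ref{thm:main},
every type in $\cF(n,d)$ is neighborly and inscribable in every ssc-body in
$\RR^d$.

\section{Lower bounds}

We now bound the number of times that a type is repeated in
Construction~\ref{cons}. Two points of a configuration $Y$ are \emph{twins in
$Y$} if no Radon part of $Y$ contains both. Twins are a kind of inseparable pair,
and the next lemma is a special case of known results on such
pairs~\cite{CD,Roudneff}.

\begin{lemma}\label{lem:twins}
In a configuration of at least $D+3$ points in $\RR^D$, $D\ge2$, every point has
at most two twins.
\end{lemma}

\begin{proof}
Suppose that $u$ has three twins, and let $R$ be a set of $D-1$ further points.
Two of the twins lie on the same side of the hyperplane spanned by $R\cup\{u\}$.
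Rotate this hyperplane about $R$, turning the half that contains $u$ towards that
side, until it meets one of the two, say $v$. It now separates $u$ from the other
one, $w$. Applying its equation to the affine dependence on $R\cup\{u,v,w\}$
shows that the coefficients of $u$ and $w$ have the same sign. So $u$ and $w$ are
not twins.
\end{proof}

Let $X$ be a neighborly configuration in $\RR^{2m}$. By Lemma~\ref{lem:radon},
all its Radon parts have exactly $m+1$ elements, and they are precisely the
$(m+1)$-sets that are not faces. Call an ordering $v_1,\dots,v_N$ of $X$
\emph{tight} if the last two elements of a Radon part are never consecutive in
the ordering. By what we just said, \emph{tightness depends only on the type
of~$X$}.

\begin{lemma}\label{lem:orders}
A neighborly configuration $X$ of $N\ge2m+3$ points in $\RR^{2m}$ has at most
$(2m)!$ tight orderings with a given last point.
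\end{lemma}

\begin{proof}
Consider a tight ordering and put $X_j=\{v_1,\dots,v_j\}$ for $j\ge 2m+2$. If a
subset of $X_j$ contains $v_{j-1}$ together with $v_j$ or $v_{j-2}$, then its
last two elements are consecutive, so it is not a Radon part. Hence
\begin{equation}\label{eq:twins}
v_j\text{ and }v_{j-2}\text{ are twins of }v_{j-1}\text{ in }X_j .
\end{equation}
We count the possibilities from the end, starting with the given $v_N$. By
Lemma~\ref{lem:twins}, there are at most two choices for its twin $v_{N-1}$. For
$j=N,N-1,\dots,2m+3$, the points $v_{j-1},\dots,v_N$ determine the set $X_j$.
They then determine $v_{j-2}$, as the only twin of $v_{j-1}$ in $X_j$ other than
$v_j$. We now know $v_{2m+1},\dots,v_N$. By~\eqref{eq:twins} for $j=2m+2$, the
point $v_{2m}$ lies in the Radon part of $X_{2m+2}$ that avoids $v_{2m+1}$, which
leaves $m$ choices. The remaining points have $(2m-1)!$ orderings. The total is
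at most $2\cdot m\cdot(2m-1)!=(2m)!$.
\end{proof}

This yields the bound of \cite[Theorem~6.2]{GP}.

\begin{theorem}\label{thm:bound}
Let $d\ge2$ be even, let $n\ge d+3$, and put $r=n-d-1$. For an ssc-body
$K\subset\RR^d$, let $\ins_K(n,d)$ count the labeled types of $K$-inscribable
neighborly $d$-polytopes with $n$ vertices. Then
\[
\ins_K(n,d)\ \ge\ \prod_{i=1}^{d/2}\frac{(r+2i)!}{(2i)!}
\ \ge\ \frac{(n-1)^{(n-1)^2/4}}{r^{r^2/4}\,d^{d^2/4}\,\e^{3dr/4}}
\ \ge\ \left(\frac{n-1}{\e^{3/2}}\right)^{dr/2}.
\]
For fixed $d$, this is $n^{\frac d2n(1+o(1))}$.
\end{theorem}

\begin{proof}
For each type in $\cF(n,d)$, fix a configuration $A$ of that type and a positive
double lifting $B$ of $A$. For each permutation $\sigma$ of $\{1,\dots,n+2\}$
that fixes $n+2$, give $b_i$ the label $\sigma(i)$. This assigns a type
$P\in\cF(n+2,d+2)$ to each of the $(n+1)!\,|\cF(n,d)|$ pairs $(A,\sigma)$.

Fix $P$. By Proposition~\ref{prop:radon}(ii), the ordering
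$\sigma(1),\dots,\sigma(n+2)$ is tight for $P$. So Lemma~\ref{lem:orders}, applied
to any one configuration of type $P$, leaves at most $(d+2)!$ possibilities for
$\sigma$. Next, $P$ and $\sigma$ determine the type of $B$. This determines the
type of $A$: since $\chi_B(F,i,n+1,n+2)=\chi_A(F,i)$, a $d$-set $F$ is a facet of
$A$ exactly when $F\cup\{n+1,n+2\}$ is a facet of $B$. Therefore
\[
|\cF(n+2,d+2)|\ \ge\ \frac{(n+1)!}{(d+2)!}\,|\cF(n,d)| .
\]
Starting from $|\cF(r+3,2)|=(r+2)!/2!$, induction on $d$ shows that $|\cF(n,d)|$
is at least the stated product. This is the first inequality.

The logarithm of the product is
\begin{align*}
\sum_{i=1}^{d/2}\sum_{j=1}^{r}\log(2i+j)
&\ge\frac12\int_0^d\!\!\int_0^r\log(x+y)\,dy\,dx\\
&=\frac{(d+r)^2\log(d+r)-r^2\log r-d^2\log d-3dr}{4},
\end{align*}
which is the second inequality. The third follows by bounding $\log r$ and
$\log d$ by $\log(d+r)$.
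\end{proof}

\section{Final observations}

\subsection{The number of vertices}
The condition $n\ge d+3$ appears in \cite[Lemma~6.1]{GP}, but is not repeated in
the theorem derived from it. It cannot be dropped. A neighborly $4$-polytope with
$6$ vertices is determined by its Radon partition, so there are only $10$ labeled
types, whereas the product equals $15$.

\subsection{Odd dimensions and unlabeled types}
These are handled as in~\cite{GP}. Let $d\ge3$ be odd. Inscribe a neighborly
$(d-1)$-polytope in the section of $K$ by a hyperplane through its interior, and
add a point of $\partial K$ off that hyperplane. The resulting pyramid is
neighborly and determines its base. So $\ins_K(n,d)\ge\ins_K(n-1,d-1)$, and the
bound $n^{\lfloor d/2\rfloor n(1+o(1))}$ holds for all $d\ge2$. Division by $n!$
gives a bound for unlabeled types, which is superexponential for $d\ge4$.

\subsection{Delaunay triangulations}
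The statements of~\cite{GP} about Delaunay triangulations are now corollaries. In
the coordinates of Proposition~\ref{prop:inscribed}, the stereographic projection
from $c$ sends $t(1,p)\in\partial K\setminus\{c\}$ to $p$. A subset of a projected
point set is a \emph{$K$-Delaunay cell} if its preimages lie on a hyperplane that
has $c$ and all the other preimages strictly on one side. This is the empty
sphere condition, read on $\partial K$. Thus the cells are the faces avoiding $c$
of the configuration formed by $c$ and the preimages.

A \emph{$K$-lifting} of a $k$-neighborly configuration $(a_1,\dots,a_{n+1})$ is a
lexicographic lifting in which each preimage lies on the same side as $c$ of all
the hyperplanes spanned by earlier preimages. It is $k$-neighborly, as is any
lifting of that configuration. Its two defining conditions are (a), for suitable
signs, and (b) in the proof of Proposition~\ref{prop:inscribed}. So the preimages
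and $c$ form a double lifting of $(a_1,\dots,a_n)$. By Theorem~\ref{thm:main},
any $k+1$ points of the $K$-lifting form a $K$-Delaunay cell. This is
\cite[Theorem~5.3]{GP}.

Finally, each type in $\cF(n,d)$ can be inscribed with its last vertex at $c$.
The facets avoiding $c$ determine the others, which join $c$ to the ridges that
lie in exactly one facet avoiding $c$. Hence the bounds of
Theorem~\ref{thm:bound} also hold for labeled $K$-Delaunay triangulations of
$n-1$ points in $\RR^{d-1}$ in which any $d/2$ points form a cell.

\end{document}
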